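\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Optimal Quantum Phase Gate between Single Photons in Lossy Optical Cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how well an atom in a lossy optical cavity can perform a controlled phase gate between single photons. First we combine the gate based on electromagnetically induced transparency with fast, ideal error correction of the atom, which removes the decay to the ground state that is not coupled to the cavity. The infidelity then approaches $2\sqrt{2/C}$, where the cooperativity $C$ contains only the parasitic cavity loss and the decay on the cavity transition. This improves on the optimized storage and reflection gates by the square root of the branching ratio. We then prove that no protocol does better at leading order, even with arbitrary time-dependent passive optics, atomic ancillas, atomic measurements, feed-forward and heralding. For any network of controlled phase gates that involves $N$ photons, the optimal infidelity is $N\sqrt{2/C}+O(1/C)$. The bounds are explicit at finite $C$. In particular, a two-photon protocol that creates no additional photons needs $C>4$ to exceed the fidelity $1/2$ of phase shifters alone. For deterministic gates, ideal photodetectors can lower the leading error by at most a factor of two.
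\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

A logic gate between photons requires a medium whose response to one photon depends on the presence of another. A single atom in an optical resonator is such a medium, since the phase of a reflected photon is controlled by the atomic state \cite{Duan04}. Hacker \textit{et al.} \cite{Hacker16} obtained a photon-photon gate from two reflections followed by a measurement of the atom, and Stolz \textit{et al.} \cite{Stolz22} reached an average efficiency above $40\%$ with a Rydberg ensemble in a cavity. Other proposals use passive Raman scattering \cite{Koshino10}, time-dependent couplings \cite{Krastanov22,Hassan23} or repeated scattering \cite{Pettersson26,Duda26}.

Borges and Villas-B\^oas \cite{Borges16} proposed a gate based on electromagnetically induced transparency (EIT). A control photon is stored in a $\Lambda$ atom, and one or several target photons are reflected from the cavity. For a cavity without parasitic loss they computed the success probability and found that the conventional cooperativity must exceed $1/2$. Once parasitic loss is included, the coupling mirror has an optimal transmission. The corresponding efficiencies are known for reflection \cite{Goto10,Utsugi22}, emission \cite{Goto19} and storage \cite{Giannelli18}. Combining them gives the error $4\sqrt{\kappa_B\Gamma_3}/g$, on the branch without decay, for the gates of both Ref.~\cite{Borges16} and Ref.~\cite{Hacker16}. Here $g$ is the atom-field coupling, $\kappa_B$ the parasitic field decay rate and $\Gamma_3$ the total polarization decay rate of the excited state. We know of no single-atom photon-photon gate with a smaller leading error when both losses are present.

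The known limits do not tell us whether this error is necessary. They concern particular nonlinear responses or scattering geometries \cite{Shapiro06,Nysteen17}, or single building blocks. The closest one is due to Nadarloo and Gholami Ahangaran \cite{Nadarloo26}, who found the best atom-photon phase flip for any fixed passive structure in the monochromatic single-excitation regime. A general protocol can also let the photons interfere, saturate the atom, use the atom to create ancillary photons, or measure it and adapt the optics. Such resources can matter: heralding removes the limit set by the cooperativity on the fidelity of gates between atoms \cite{Borregaard15}.

Here we solve the optimization over all these protocols at leading order. We construct a gate with error $4\sqrt{\kappa_B\Gamma_{31}}/g$, where $\Gamma_{31}\le\Gamma_3$ is the decay rate on the cavity transition alone, and we prove that this is the minimum. The construction and the bound both draw on an idea from quantum metrology: fast error correction can protect a Hamiltonian from noise unless the Hamiltonian lies in the span generated by the noise operators \cite{Sekatski17,Demkowicz17,Zhou18,Zhou20}. The bound also uses a comparison of Gram matrices, as in minimal-absorption measurements \cite{Massar01} and the adversary method \cite{Ambainis02}, and it is related in spirit to the preservation of loss under linear optics \cite{Berry10}. Its new ingredient is a pair of exact relations showing that two independent sets of environment modes record the incoming and the outgoing light.

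Section \ref{sec:2} defines the system, the allowed protocols and the fidelity. Section \ref{sec:3} presents the improved gate, the lower bounds and their consequences. Section \ref{sec:4} concludes.

\section{Theory and Model}
\label{sec:2}

We consider the three-level atom of Ref.~\cite{Borges16}, with $\sigma_{kl}=\ket{k}\bra{l}$. The cavity couples $\ket{1}$ to the excited state $\ket{3}$, which decays to $\ket{1}$ and $\ket{2}$ with polarization decay rates $\Gamma_{31}$ and $\Gamma_{32}$. We write $\Gamma_3=\Gamma_{31}+\Gamma_{32}$. The cavity field is lost irreversibly at the rate $\kappa_B$.

A protocol has a finite but arbitrary duration $t_f$, and it may use the following resources:

(i) Any lossless, time-dependent, passive linear network that connects the cavity to any number of other modes. This includes the coupling mirror (rate $\kappa_A$), interferometers, delay lines, pulse shapers and multiple passes.

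(ii) Any operation on the atom and on a lossless register attached to it, including classical drives, instantaneous gates, resets and measurements.

(iii) Classical feed-forward from these measurements to all later settings. The final record may also be used to accept or reject the run.

Apart from the signal photons, all optical modes start in the vacuum. The light lost through $\kappa_B$ and $\Gamma_{31}$ is neither recovered nor monitored, and the controls do not change $g$, $\kappa_B$ or $\Gamma_{31}$. Photodetectors inside the network are excluded at first and are treated separately below.

Let $a(u)$ annihilate a photon in the mode $u$, with $[a(u),a(w)^\dagger]=\langle u|w\rangle$. In the interaction picture of the network, all the linear optics is contained in a piecewise continuous unit vector $c=c(t)$, the mode that occupies the cavity at time $t$. Between the instantaneous operations we have ($\hbar=1$)
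\begin{align}
H&=g\left[a(c)\sigma_{31}+a(c)^\dagger\sigma_{13}\right]+H_{at}(t),
\label{eq:H}\\
\dot\rho&=-i[H,\rho]+\kappa_B\mathcal{D}[a(c)]\rho+\sum_{i=1,2}\Gamma_{3i}\mathcal{D}[\sigma_{i3}]\rho,
\label{eq:master}
\end{align}
where $H_{at}$ acts on the atom and the register, and $\mathcal{D}[x]\rho=2x\rho x^\dagger-x^\dagger x\rho-\rho x^\dagger x$. The relevant parameters will be
\begin{equation}
C=\frac{g^2}{2\kappa_B\Gamma_{31}},\qquad q=\sqrt{1+2C}.
\label{eq:C}
\end{equation}
We write $C_3$ and $q_3$ for the same quantities with $\Gamma_3$ in place of $\Gamma_{31}$. Thus $C_3$ is the usual internal cooperativity \cite{Goto19}.

The signal consists of $N\ge2$ dual-rail photonic qubits. The index $k=(n,i)$ denotes rail $i\in\{0,1\}$ of qubit $n$. The orthonormal input and output modes are $w_k$ and $o_k$, with operators $a_k=a(w_k)$ and $A_k=a(o_k)$. The desired gate is
\begin{equation}
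U\ket{x}=(-1)^{f(x)}\ket{x},\qquad f(x)=\sum_{\{n,m\}}x_nx_m,
\end{equation}
where the sum runs over the edges of a graph without isolated vertices. A single edge gives the two-photon phase gate, and a star gives the multitarget gate of Ref.~\cite{Borges16}.

To define the fidelity we introduce reference qubits $R=R_1\cdots R_N$ and the states
\begin{equation}
\psi=2^{-N/2}\sum_x\ket{x}_R\ket{x},\qquad \Phi=(1\otimes U)\psi,
\end{equation}
where $\Phi$ occupies the output modes. For each measurement record $\mu$, the protocol defines a linear map $K_\mu$ from the Fock space of the input modes to that of the output modes times an environment $\mathcal{E}$. The environment contains the atom, the register, the reservoirs and all other optical modes, and $\sum_\mu K_\mu^\dagger K_\mu=1$. We set $\Psi_\mu=K_\mu\psi$ and
\begin{equation}
p_\mu=\|\Psi_\mu\|^2,\quad F_\mu=\|\langle\Phi|\Psi_\mu\rangle\|^2,\quad \epsilon_\mu=p_\mu-F_\mu .
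\end{equation}
Summing over the accepted records gives the heralding probability $p=\sum p_\mu$, the process fidelity $F=\sum F_\mu/p$ and the error $\epsilon=1-F$. A deterministic gate has $p=1$.

A lost photon counts as an error. Indeed, $F$ is the average efficiency of the gate multiplied by its process fidelity postselected on one photon per qubit. Finally, we call a protocol \emph{gain-free} if its output modes never contain more photons than were sent in. The gates of Refs.~\cite{Borges16,Hacker16} are gain-free.

\section{Results}
\label{sec:3}

\textit{Phase gate without error correction:} we first collect the known optimal amplitudes \cite{Goto10,Goto19,Giannelli18}, which we need below. Let level $\ket{3}$ have the total polarization decay rate $\gamma$, and put $\bar q=(1+g^2/\kappa_B\gamma)^{1/2}$. We choose $\kappa_A=\bar q\kappa_B$ and write $\kappa=\kappa_A+\kappa_B$. On the branch without decay, a single excitation obeys
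\begin{equation}
\begin{split}
\dot c_{1,1}&=-\kappa c_{1,1}-igc_{3,0}+\sqrt{2\kappa_A}\,\alpha_{in},\\
\dot c_{3,0}&=-\gamma c_{3,0}-igc_{1,1}-i\Omega_Cc_{2,0},\\
\dot c_{2,0}&=-i\Omega_Cc_{3,0},
\end{split}
\label{eq:amplitudes}
\end{equation}
with $\alpha_{out}=\sqrt{2\kappa_A}c_{1,1}-\alpha_{in}$. The indices give the atomic level and the cavity photon number, and $\Omega_C$ is the control field.

For $\Omega_C=0$, a long resonant pulse is reflected with amplitude
\begin{equation}
\frac{\kappa_A-\kappa_B}{\kappa_A+\kappa_B}=\eta\equiv\frac{\bar q-1}{\bar q+1}
\end{equation}
if the atom is in $\ket{2}$. If it is in $\ket{1}$, then $\kappa_B$ is replaced by $\kappa_B+g^2/\gamma=\bar q^{\,2}\kappa_B$, and the amplitude is $-\eta$.

For retrieval we invert the equations as in Ref.~\cite{Dilley12}. Prescribe a real, smooth, compactly supported pulse $c_{1,1}(t)$ of duration $t_p$, with $\int c_{1,1}^2dt=\zeta$. The first equation fixes $c_{3,0}$. As $t_p\to\infty$, the total population that leaves the system tends to $2\zeta\kappa(1+\gamma\kappa/g^2)$, while $c_{1,1}$ and $c_{3,0}$ tend to zero uniformly. If that population is less than one, the norm balance defines $c_{2,0}>0$ for large $t_p$, and the second equation defines a real $\Omega_C(t)$. The emission probability $2\kappa_A\zeta$ can therefore approach
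\begin{equation}
\frac{\kappa_A}{\kappa(1+\gamma\kappa/g^2)}=\eta .
\end{equation}
The generator of Eq.~(\ref{eq:amplitudes}) is a symmetric matrix, so the time-reversed control stores the time-reversed pulse with the same probability \cite{Gorshkov07}. The network can convert the signal modes into these pulses and back.

For a star graph we store rail $1$ of the control photon, reflect rail $1$ of each target with an additional phase $\pi$, and retrieve the control. For a general graph we store rail $1$ of each photon in turn, move each stored qubit to the register, apply $U$ there, and retrieve the photons. In both cases rail $0$ bypasses the cavity, and $\ket{x}\to\eta^{x_1+\dots+x_N}U\ket{x}$. The branch without decay therefore contributes a fidelity that approaches
\begin{equation}
F_0=\left(\frac{1+\eta}{2}\right)^{2N}=\left(\frac{\bar q}{\bar q+1}\right)^{2N},
\label{eq:F0}
\end{equation}
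and the other branches add nonnegative terms. For the bare atom, $\bar q=q_3$.

\textit{Phase gate with error correction:} we now show that $q_3$ can be replaced by $q$. Let the register contain a flag qubit and a logical three-level atom with lowering operator $s=\ket{1}_L\bra{3}$. For $0<\lambda\le1$, we encode the logical atom with the isometry
\begin{equation}
\begin{split}
V={}&\tfrac{1}{\sqrt2}\ket{1}\ket{0}_f\otimes1+\tfrac{1}{\sqrt2}\ket{3}\ket{0}_f\otimes\lambda s\\
&+\tfrac{1}{\sqrt2}\ket{3}\ket{1}_f\otimes\sqrt{1-\lambda^2s^\dagger s},
\end{split}
\label{eq:code}
\end{equation}
where the first ket belongs to the physical atom. Direct multiplication gives
\begin{equation}
V^\dagger V=1,\quad V^\dagger\sigma_{33}V=\tfrac12,\quad V^\dagger\sigma_{13}V=\tfrac{\lambda}{2}s .
\label{eq:codeprops}
\end{equation}
The excited population is the same for all logical states, so a decay to $\ket{2}$ reveals nothing about them.

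Put $Q=(1-VV^\dagger)\sigma_{13}V$. Then
\begin{equation}
J\equiv(Q^\dagger Q)^{1/2}=\left(\tfrac12-\tfrac{\lambda^2}{4}s^\dagger s\right)^{1/2}=\tfrac{1}{\sqrt2}-\xi s^\dagger s,
\end{equation}
with $\xi=\sqrt{1/2}-\sqrt{1/2-\lambda^2/4}\le\lambda^2/4$. The three isometries
\begin{equation}
V_0=V,\qquad V_1=QJ^{-1},\qquad V_2=\sqrt2\,\sigma_{23}V
\end{equation}
have orthogonal ranges. We decode with the channel whose Kraus operators are the $V_j^\dagger$, completed arbitrarily on the remaining subspace. One cycle consists of encoding, evolving for a time $\tau$ with $H_{at}=0$, decoding, and applying the control field $\Omega_C$ to the logical atom as a rotation through $\Omega_C\tau$.

Consider a cycle to first order in $\tau$. The commutator and anticommutator terms of Eq.~(\ref{eq:master}) keep one side of $\rho$ in the code space, so they contribute only through $V_0$. The jump $\sigma_{23}$ is decoded to the constant $1/\sqrt2$, and its contribution cancels its anticommutator term. The jump $\sigma_{13}$ is decoded to $\lambda s/2$ or to $J$, and $\mathcal{D}[J]=\xi^2\mathcal{D}[s^\dagger s]$. The logical atom and the light thus obey
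\begin{equation}
\begin{split}
\dot\rho={}&-i\left[\tfrac{\lambda g}{2}a(c)s^\dagger+\Omega_C\ket{3}_L\bra{2}+h.c.,\rho\right]\\
&+\kappa_B\mathcal{D}[a(c)]\rho+\Gamma_{31}\left(\tfrac{\lambda^2}{4}\mathcal{D}[s]+\xi^2\mathcal{D}[s^\dagger s]\right)\rho .
\end{split}
\label{eq:logical}
\end{equation}

This equation becomes exact as $\tau\to0$. The protocols described above never increase the number of excitations under Eq.~(\ref{eq:logical}). On states with at most $N$ excitations, all operators that enter one cycle are bounded and piecewise uniformly continuous in time. One cycle therefore differs from Eq.~(\ref{eq:logical}) by $o(\tau)$, apart from finitely many switching times where the difference is $O(\tau)$. Channels contract the trace norm, so the errors of the $t_f/\tau$ cycles add up to $o(1)$.

The branch of Eq.~(\ref{eq:logical}) without jumps is Eq.~(\ref{eq:amplitudes}) with coupling $\lambda g/2$ and
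\begin{equation}
\gamma=\Gamma_{31}\left(\frac{\lambda^2}{4}+\xi^2\right)\le\frac{\lambda^2\Gamma_{31}}{4}\left(1+\frac{\lambda^2}{4}\right).
\end{equation}
Its cooperativity is at least $C/(1+\lambda^2/4)$, whatever the value of $\Gamma_{32}$. We use it in Eq.~(\ref{eq:F0}) and take the limits $\tau\to0$, $t_p\to\infty$ and $\lambda\to0$, in this order. The supremum of the fidelity over deterministic protocols then satisfies
\begin{equation}
F_{opt}\ge\left(\frac{q}{q+1}\right)^{2N}.
\label{eq:achieve}
\end{equation}

\textit{Lower bound for all protocols:} the remaining decay cannot be removed in the same way, because $\sigma_{13}$ is both the jump operator and the operator that couples the atom to the light. We now make this quantitative. Let $S$ be any number such that
\begin{equation}
S\ge\max\{N,(q+1)/2\}.
\label{eq:S}
\end{equation}
We shall prove that every gain-free protocol, heralded or not, satisfies
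\begin{equation}
\epsilon\ge\frac{N}{S+N},
\label{eq:gainfree}
\end{equation}
and that every protocol of Sec.~\ref{sec:2} satisfies
\begin{equation}
\epsilon\ge\frac{N(S-2\beta)}{S^2+NS+12N},\quad \beta=\min\left\{\frac{N}{p},4N^2\right\}.
\label{eq:general}
\end{equation}
The derivation has five steps. We fix a record $\mu$, which fixes $c(t)$ and the output modes, and we omit this label from $K$ and $\Psi$.

i) Relations between the signal and the environment: let $K[O,t]$ be the map $K$ with the operator $O$ inserted at time $t$. Let $b(t)$ and $d(t)$ annihilate the photons emitted at time $t$ into the reservoirs of $\kappa_B$ and $\Gamma_{31}$ \cite{Gardiner85}. Since these reservoirs start in the vacuum, removing one of their photons amounts to inserting a jump:
\begin{equation}
\begin{split}
b(t)K&=\sqrt{2\kappa_B}\,K[a(c),t],\\
d(t)K&=\sqrt{2\Gamma_{31}}\,K[\sigma_{13},t].
\end{split}
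\end{equation}
An operator $a(u)$ commutes with all jump operators and with all operations on the atom and the register. Its commutator with the non-Hermitian Hamiltonian of Eq.~(\ref{eq:master}) gives, for any $u=u(t)$,
\begin{equation}
\frac{d}{dt}K[a(u),t]=K\big[a(\dot u)-\langle u|c\rangle\big(\kappa_Ba(c)+ig\sigma_{13}\big),t\big].
\end{equation}
No assumption of weak excitation enters here. We choose $\dot u=\pm\nu\,c\,\langle c|u\rangle$ with $\nu=q\kappa_B$, and obtain
\begin{gather}
\frac{d}{dt}K[a(u),t]=\langle u|c\rangle\,r_\pm(t)K,
\label{eq:pull}\\
r_\pm(t)=\frac{\pm\nu-\kappa_B}{\sqrt{2\kappa_B}}\,b(t)-\frac{ig}{\sqrt{2\Gamma_{31}}}\,d(t).
\end{gather}
Because $g^2/2\Gamma_{31}=\kappa_B(q^2-1)/2$, this value of $\nu$ makes the two fields independent:
\begin{equation}
\begin{split}
[r_\pm(t),r_\pm^\dagger(t')]&=\nu(q\mp1)\,\delta(t-t'),\\
[r_+(t),r_-^\dagger(t')]&=0 .
\end{split}
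\label{eq:rcomm}
\end{equation}

Let $G$ be the propagator of $\dot u=-\nu c\langle c|u\rangle$ from $0$ to $t_f$. It is a contraction, and so is the $2N\times2N$ matrix $T_{kl}=\bra{o_k}G\ket{w_l}$. Let $u_k^+$ be the solution with the upper sign and $u_k^+(t_f)=o_k$, so that $u_k^+(0)=G^\dagger o_k$. Let $u_k^-$ be the solution with the lower sign and $u_k^-(0)=w_k$, so that $u_k^-(t_f)=Gw_k$. We integrate Eq.~(\ref{eq:pull}) and recall that only the modes $w_k$ are occupied initially. Treating $A$ and $a$ as column vectors, we find
\begin{equation}
AK-TKa=B^+K,\qquad Ka-T^\dagger AK=B^-K,
\label{eq:relations}
\end{equation}
where
\begin{equation}
\begin{split}
B_k^+&=\int\langle u_k^+|c\rangle\,r_+\,dt,\\
B_k^-&=a(P_\perp Gw_k)-\int\langle u_k^-|c\rangle\,r_-\,dt,
\end{split}
\end{equation}
and $P_\perp$ projects onto the optical modes orthogonal to all $o_k$. These $4N$ operators act only on $\mathcal{E}$, and we denote them collectively by $B_j$.

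Their commutators follow from Eq.~(\ref{eq:rcomm}) and from $\frac{d}{dt}\langle u_k^\pm|u_l^\pm\rangle=\pm2\nu\langle u_k^\pm|c\rangle\langle c|u_l^\pm\rangle$:
\begin{equation}
\begin{split}
[B_k^+,B_l^{+\dagger}]&=\tfrac{q-1}{2}\bra{o_k}1-GG^\dagger\ket{o_l},\\
[B_k^-,B_l^{-\dagger}]&=\bra{w_k}\tfrac{q+1}{2}(1-G^\dagger G)+G^\dagger P_\perp G\ket{w_l},
\end{split}
\end{equation}
and $[B_k^+,B_l^{-\dagger}]=0$. Hence, as an inequality between matrices,
\begin{equation}
\big([B_j,B_l^\dagger]\big)\le S\begin{pmatrix}1-TT^\dagger&0\\0&1-T^\dagger T\end{pmatrix}.
\label{eq:Bcomm}
\end{equation}

ii) A witness of the nonlinearity: Eq.~(\ref{eq:relations}) compares removing a photon after the gate with removing it before. We need an observable that distinguishes the two. After the ideal gate,
\begin{equation}
\sqrt2\,A_{n,i}\Phi=\ket{i}_{R_n}\otimes\theta_{n,i},
\end{equation}
where $\theta_{n,i}$ is a unit vector of the other $N-1$ photons and their references. These $2N$ vectors are orthonormal. Let $\Pi$ project onto their span, and put $W=2\Pi-1$.

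For each $m$ we have
\begin{equation}
\Tr_{R_m}\Pi\le1 .
\label{eq:partial}
\end{equation}
To see this, note that different $n$ correspond to orthogonal output sectors, so we can treat each $n$ separately. For $n\ne m$ the block is $\sum_i\ket{i}_{R_n}\bra{i}\otimes\Tr_{R_m}\ket{\theta_{n,i}}\bra{\theta_{n,i}}\le1$. For $n=m$ it is $\sum_i\ket{\theta_{n,i}}\bra{\theta_{n,i}}$. This is a projector, because $\langle\theta_{n,0}|\theta_{n,1}\rangle$ is the average of $(-1)^{\sum x_l}$, with $l$ running over the neighbors of $n$, and this average vanishes.

If $F_\mu=0$, the inequality (\ref{eq:record}) that we are aiming at is trivial. Otherwise we define the unit vector $e=\langle\Phi|\Psi\rangle/\sqrt{F_\mu}$ of $\mathcal{E}$. Let $P_m$ project onto $m$ photons in the output modes, and write $\Psi_m=P_m\Psi$. We introduce
\begin{equation}
\begin{split}
\varphi&=P_N\langle e|\Psi\rangle=\sqrt{F_\mu}\,\Phi+\varphi_\perp,\\
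X_k&=A_k\varphi,\qquad Y_k=P_{N-1}\langle e|Ka_k\psi\rangle,
\end{split}
\end{equation}
with $\varphi_\perp$ orthogonal to $\Phi$. Note that $\|\varphi_\perp\|^2+\|\Psi_{N-1}\|^2\le\epsilon_\mu$. We regard $X$ and $Y$ as vectors whose index $k$ is acted on by $T$, while $W$ acts on each component.

On the $N$-photon sector, the operator $\sum_kA_k^\dagger WA_k$ lies between $-N$ and $N$, and it has the eigenvector $\Phi$ with eigenvalue $N$. Thus
\begin{equation}
\begin{split}
\bra{X}W\ket{X}&\ge N\left(F_\mu-\|\varphi_\perp\|^2\right),\\
\|X\|^2&=N\left(F_\mu+\|\varphi_\perp\|^2\right).
\end{split}
\label{eq:X}
\end{equation}

Before the gate, $\sqrt2\,a_{n,i}\psi=\ket{i}_{R_n}\otimes\psi_n$, where the unit vector $\psi_n$ does \emph{not} depend on $i$. Put $v_n=K\psi_n$ and $y_n=P_{N-1}\langle e|v_n\rangle$. Then $Y_{n,i}=\ket{i}_{R_n}\otimes y_n/\sqrt2$, and Eq.~(\ref{eq:partial}) gives
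\begin{equation}
\bra{Y}\Pi\ket{Y}=\tfrac12\sum_n\bra{y_n}\Tr_{R_n}\Pi\ket{y_n}\le\tfrac12\|Y\|^2 .
\label{eq:Y}
\end{equation}
Therefore $\bra{Y}W\ket{Y}\le0$, whatever the protocol does to inputs with a missing photon.

iii) From the witness to the error: define $D^+=X-TY$ and $D^-=Y-T^\dagger X$. Applying Eq.~(\ref{eq:relations}) to $\psi$ and projecting shows that their components are
\begin{equation}
D_j=\langle B_j^\dagger e|\Psi_{N-1}\rangle .
\end{equation}
They are thus amplitudes of the part of the final state in which a photon is missing.

The Gram matrix of the vectors $B_j^\dagger e$ equals $[B_j,B_l^\dagger]+\langle B_le|B_je\rangle$. Let $S\delta_0$ be the largest eigenvalue of the second term, that is,
\begin{equation}
S\delta_0=\max_{\|z\|=1}\Big\|\sum_jz_j^*B_je\Big\|^2,
\label{eq:delta}
\end{equation}
and take any $\delta>\delta_0$. Bessel's inequality and Eq.~(\ref{eq:Bcomm}) give
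\begin{equation}
\begin{split}
&\bra{D^+}(1-TT^\dagger+\delta)^{-1}\ket{D^+}\\
&\quad+\bra{D^-}(1-T^\dagger T+\delta)^{-1}\ket{D^-}\le S\|\Psi_{N-1}\|^2 .
\end{split}
\label{eq:bessel}
\end{equation}

We combine this with a scalar inequality. For $0\le z\le1$, $h=(1+\delta)/(1-z^2+\delta)$ and all complex $x,y$,
\begin{equation}
\pm\left(|x|^2-|y|^2\right)\le h\left(|x-zy|^2+|y-zx|^2\right)+\delta|x|^2 .
\label{eq:scalar}
\end{equation}
The difference of the two sides is a quadratic form with nonnegative diagonal entries, since $h\ge1$. Its determinant is
\begin{equation}
h^2(1-z^2)^2-1+\delta\left[h(1+z^2)\pm1\right].
\end{equation}
This is nonnegative because
\begin{equation}
\begin{split}
1-h^2(1-z^2)^2&\le2\left[1-h(1-z^2)\right]=\frac{2\delta z^2}{1-z^2+\delta},\\
h(1+z^2)-1&=\frac{(2+\delta)z^2}{1-z^2+\delta}.
\end{split}
\end{equation}

We apply Eq.~(\ref{eq:scalar}) to each pair of singular vectors of $T$, with singular value $z$, and to each eigenvector of $W$, with the sign given by its eigenvalue. Summing and using Eq.~(\ref{eq:bessel}), we get
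\begin{equation}
\bra{X}W\ket{X}-\bra{Y}W\ket{Y}\le(1+\delta)S\|\Psi_{N-1}\|^2+\delta\|X\|^2 .
\end{equation}
Equations (\ref{eq:X}) and (\ref{eq:Y}), together with $S\ge N$, turn this into $(1-\delta)NF_\mu\le(1+\delta)S\epsilon_\mu$. Since $(1-\delta)/(1+\delta)\ge1-2\delta$, the limit $\delta\to\delta_0$ yields
\begin{equation}
S\epsilon_\mu\ge NF_\mu(1-2\delta_0).
\label{eq:step3}
\end{equation}

iv) Occupation of the environment modes: it remains to bound $\delta_0$. We have $\sqrt{F_\mu}B_je=\langle\Phi|B_j\Psi\rangle$. For a unit vector $z=(z_+,z_-)$, Eq.~(\ref{eq:relations}) gives
\begin{equation}
\begin{split}
\sum_jz_j^*B_j\Psi={}&(z_+-Tz_-)^\dagger A\Psi\\
&+(z_--T^\dagger z_+)^\dagger Ka\psi,
\end{split}
\label{eq:twoterms}
\end{equation}
and both coefficient vectors have norm at most $\sqrt2$.

For a unit combination $\tilde A$ of the $A_k$ we have $\|\tilde A^\dagger\Phi\|^2=3/2$. The overlap of the first term with $\Phi$ therefore has squared norm at most $3\|\Psi_{N+1}\|^2$. For the second term we write $\Phi=2^{-1/2}\sum_i\ket{i}_{R_n}\Phi_{n,i}$ and define
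\begin{equation}
\omega_{n,i}=\langle\Phi_{n,i}|v_n\rangle,\qquad\Lambda_\mu=\sum_{n,i}\|\omega_{n,i}\|^2 .
\end{equation}
Since $\langle\Phi|Ka_{n,i}\psi\rangle=\omega_{n,i}/2$, its overlap with $\Phi$ has squared norm at most $\Lambda_\mu/2$. Hence $F_\mu S\delta_0\le6\|\Psi_{N+1}\|^2+\Lambda_\mu$, and Eq.~(\ref{eq:step3}) becomes
\begin{equation}
S\epsilon_\mu\ge NF_\mu-\frac{2N}{S}\left(6\|\Psi_{N+1}\|^2+\Lambda_\mu\right).
\label{eq:record}
\end{equation}

Both terms in the parentheses describe an output with one more photon than the input, so they vanish for a gain-free protocol. Summing over the accepted records then gives $S\epsilon\ge N(1-\epsilon)$, which is Eq.~(\ref{eq:gainfree}).

In general, $\|\Psi_{N+1}\|^2\le\epsilon_\mu$. Also, $\Phi_{n,0}$ and $\Phi_{n,1}$ are orthonormal, so $\Lambda_\mu\le\sum_n\|K_\mu\psi_n\|^2$ and $\sum_\mu\Lambda_\mu\le N$. Summing Eq.~(\ref{eq:record}) and dividing by $p$, we obtain
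\begin{equation}
S\epsilon\ge N(1-\epsilon)-\frac{2N}{S}(6\epsilon+\beta)
\label{eq:linear}
\end{equation}
with $\beta=N/p$. Solving for $\epsilon$ gives Eq.~(\ref{eq:general}) for this value of $\beta$.

v) Rare heralds: we show that Eq.~(\ref{eq:linear}) also holds with $\beta=4N^2$, however small $p$ is. A record with $S\epsilon_\mu>Np_\mu$ already satisfies $S\epsilon_\mu\ge NF_\mu$. It is therefore enough to prove that $\Lambda_\mu\le4N^2p_\mu$ whenever $S\epsilon_\mu\le Np_\mu$.

Put $\tilde A_k=(T^\dagger A)_k$, $\ell_k=(T^\dagger T)_{kk}\le1$ and $M_k=B_k^-+\tilde A_k$. Then $M_kK=Ka_k$ and $[M_k,M_k^\dagger]\le S(1-\ell_k)+\ell_k\le S$. Writing $\Psi=\sum_i\ket{i}_{R_n}\Psi^{n,i}$, we have
\begin{equation}
M_{n,i}\Psi^{n,i}=v_n/\sqrt2,\qquad M_{n,i}v_n=0 .
\label{eq:M}
\end{equation}
It follows that
\begin{equation}
\|v_n\|^2=\sqrt2\,\langle M_{n,i}^\dagger v_n|\Psi^{n,i}\rangle\le\sqrt{2S}\,\|v_n\|\,\|\Psi^{n,i}\| .
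\end{equation}
Squaring and averaging over $i$ gives $\|v_n\|^2\le Sp_\mu$.

Now fix $\omega=\omega_{n,i}$ and take the \emph{other} rail, $k=(n,1-i)$. By Eq.~(\ref{eq:M}),
\begin{equation}
\|\omega\|^2=\sqrt2\,\langle\Xi|\Psi^{n,1-i}\rangle,
\end{equation}
where
\begin{equation}
\Xi=\Phi_{n,i}\otimes B_k^{-\dagger}\omega+\tilde A_k^\dagger\Phi_{n,i}\otimes\omega .
\end{equation}
The first term has photon $n$ in the wrong rail for $R_n=1-i$, and the second has $N+1$ photons. The overlap thus involves only the part of $\Psi^{n,1-i}$ that counts as an error. We denote its squared norm by $\epsilon_{n,1-i}$, so that $\epsilon_{n,0}+\epsilon_{n,1}=\epsilon_\mu$.

The one-photon density matrix of $\Phi_{n,i}$ is diagonal with entries at most one, so $\|\tilde A_k^\dagger\Phi_{n,i}\|^2\le2\ell_k$. Moreover, $M_kv_n=0$ gives $B_k^-\omega=-\langle\tilde A_k^\dagger\Phi_{n,i}|v_n\rangle$, whence $\|B_k^-\omega\|^2\le2Sp_\mu$. Using $S\ge2$, we find
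\begin{equation}
\begin{split}
\|\Xi\|^2&\le\left[S(1-\ell_k)+2\ell_k\right]\|\omega\|^2+2Sp_\mu\\
&\le S\left(\|\omega\|^2+2p_\mu\right).
\end{split}
\end{equation}
Therefore $\|\omega\|^4\le2S\epsilon_{n,1-i}(\|\omega\|^2+2p_\mu)$, which implies $\|\omega\|^2\le2S\epsilon_{n,1-i}+2(S\epsilon_{n,1-i}\,p_\mu)^{1/2}$. Summing over $n$ and $i$,
\begin{equation}
\Lambda_\mu\le2N\left(S\epsilon_\mu+\sqrt{2S\epsilon_\mu p_\mu}\right)\le4N^2p_\mu,
\end{equation}
where we used $S\epsilon_\mu\le Np_\mu$ and $N\ge2$. This completes the proof of Eq.~(\ref{eq:general}).

The proof uses only Eqs.~(\ref{eq:relations}) and (\ref{eq:Bcomm}), which allows some immediate extensions. Laser light injected into the network adds constants to the $B_j$ and leaves their commutators unchanged. For several atoms that decay into independent reservoirs, $d(t)$ becomes a normalized sum of reservoir fields and $C$ becomes the sum of the single-atom values. Interactions between the atoms are part of $H_{at}$. For several cavities with independent reservoirs, we add one term $\pm\nu c\langle c|u\rangle$ to $\dot u$ for each cavity, with its own $\nu$. Equation (\ref{eq:Bcomm}) then holds with the largest $q$.

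\textit{Protocols with photodetectors:} measurements on ancillary photons are another source of nonlinearity \cite{Knill01}, and the atom can supply such photons. We therefore allow any mode of the network to be removed at any time and subjected to an ideal operation, jointly with the register and with feed-forward. A removed mode never returns to the cavity or to the output.

At the time of removal, $u_k^+$ is a combination of $o_k$ and of later cavity modes, so it is orthogonal to the removed mode. The first relation in Eq.~(\ref{eq:relations}) thus survives, although the second may fail. In place of Eq.~(\ref{eq:scalar}) we use
\begin{equation}
|x|^2-|y|^2\le h|x-zy|^2+\delta|x|^2 .
\end{equation}
The corresponding form has nonnegative diagonal entries and the determinant $\delta(hz^2+1)-\delta z^2/(1-z^2+\delta)\ge0$.

We apply this inequality on the range of $\Pi$, keeping only the operators $B^+$ in step iii). With $\bra{X}\Pi\ket{X}\ge NF_\mu$ and Eq.~(\ref{eq:Y}), we obtain
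\begin{equation}
S\epsilon_\mu\ge NF_\mu(1-2\delta_0)-\tfrac12\sum_n\|K_\mu\psi_n\|^2 .
\end{equation}
For $z_-=0$ the coefficient vectors in Eq.~(\ref{eq:twoterms}) have norm at most one, so $F_\mu S\delta_0\le3\epsilon_\mu+\Lambda_\mu/2$. Summing over all records shows that a deterministic gate satisfies
\begin{equation}
\epsilon\ge\frac{N(S-2N)}{2(S^2+NS+6N)}.
\label{eq:detectors}
\end{equation}
For $S=(q+1)/2$ this is $N/q-O(q^{-2})$. The leading term is attained if the removed modes can be transferred to the register without loss. Only the retrieval is then imperfect, and $F$ approaches $[(1+\sqrt\eta)/2]^{2N}$ with $\bar q=q$.

\textit{Optimal error and required cooperativity:} we return to the protocols of Sec.~\ref{sec:2}. For fixed $N$ and large $C$, Eqs.~(\ref{eq:achieve}) and (\ref{eq:general}) agree at leading order:
\begin{equation}
\epsilon_{opt}=N\sqrt{\frac{2}{C}}+O\!\left(\frac1C\right)=\frac{2N\sqrt{\kappa_B\Gamma_{31}}}{g}+O\!\left(\frac1C\right).
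\label{eq:optimal}
\end{equation}
This holds with or without heralding, and it does not depend on the number of edges. For a closed cavity transition ($\Gamma_{32}=0$) it shows that storing, reflecting and retrieving is already optimal at leading order.

When $\Gamma_{32}>0$, the gain over Eq.~(\ref{eq:F0}) requires the use of branches in which a decay occurs. The evolution without decay depends on the two atomic rates only through $\Gamma_3$. Its contribution $F_0$ is therefore at most the fidelity of the same controls applied to an atom with $\Gamma_{31}$ replaced by $\Gamma_3$ and $\Gamma_{32}$ by zero. For every deterministic protocol, $1-F_0$ then obeys Eq.~(\ref{eq:general}) with $q_3$ in place of $q$. It also obeys Eq.~(\ref{eq:gainfree}) with $q_3$ if the controls conserve the number of excitations. The corrected gate improves on this limit by the factor $\sqrt{\Gamma_{31}/\Gamma_3}$ at leading order.

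As an illustration, take $(g,\Gamma_{31},\Gamma_{32})=2\pi\times(25,1.5,1.5)$ MHz as in Ref.~\cite{Borges16}, and assume $\kappa_B=2\pi\times0.25$ MHz. Then $q_3=28.9$ and $q=40.8$. For two photons, the uncorrected gate has $F_0=0.873$, and no excitation-conserving control can raise $F_0$ above $0.882$. The corrected gate approaches a fidelity of $0.908$, while no gain-free protocol can exceed $0.913$.

The bounds also give requirements on the cooperativity that do not refer to a particular scheme. For $N=2$, Eq.~(\ref{eq:gainfree}) reads
\begin{equation}
\epsilon\ge\min\left\{\frac12,\;\frac{4}{5+\sqrt{1+2C}}\right\}.
\label{eq:two}
\end{equation}
A phase shift of $\pi/2$ on rail $1$ of each photon gives $F=|1+i+i+1|^2/16=1/2$ without any atom. For $C\le4$ the optimal gain-free fidelity is therefore exactly $1/2$. At the other extreme, Eq.~(\ref{eq:general}) with $S=193$ shows that any deterministic two-photon gate with $F\ge0.99$ needs $C>7.4\times10^4$. By Eq.~(\ref{eq:achieve}), $C=8.0\times10^4$ is sufficient.

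\section{Conclusions}
\label{sec:4}

We have found the leading term of the smallest error with which an atom in a lossy cavity can perform controlled phase gates between single photons. It is $2\sqrt{\kappa_B\Gamma_{31}}/g$ per photon. The cavity-EIT gate reaches this value once the decay to the uncoupled ground state is corrected. Multiple passes, interference between the photons, atomic measurements and heralding cannot improve on it. The condition on the cooperativity found in Ref.~\cite{Borges16} for one scheme is thereby replaced by conditions that apply to all these protocols.

The corrected gate is an ideal limit. It requires long pulses and a noiseless register operated much faster than the atomic decay and the atom-field coupling. The lower bounds hold without these requirements, since they already allow such resources. We have not determined the term of order $1/C$, nor the exact cooperativity above which a gain-free protocol exceeds $F=1/2$. It also remains open whether ordinary photon counting can realize the factor of two permitted by Eq.~(\ref{eq:detectors}).

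\end{document}
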